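\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[2D MHD with only magnetic diffusion: a short proof]
{A Short Proof of Global Existence for the 2D Periodic MHD System with only Magnetic Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76W05}
\keywords{MHD system, inviscid flow, global classical solutions, Lyapunov functional.}

\begin{abstract}
Zhou and Zhu proved that the two-dimensional inviscid, resistive MHD system on the torus has global classical solutions for reflection symmetric data near a constant magnetic field. We deduce their theorem from one differential inequality. A corrected $L^2$ energy and a bound for the $H^5$ norm are raised to suitable powers and multiplied, and this product decreases at a rate that dominates the Lipschitz norm of the perturbation. The proof uses no time weights, no decay rates and no bootstrap hypothesis on a high norm.
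\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can damp a conducting fluid that has no viscosity: the flow bends the field lines, and resistivity dissipates the energy stored in them. We study this effect for the incompressible magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
B_t+u\cdot\nabla B-\Delta B=B\cdot\nabla u,\\
u_t+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B=0,\\
(u,B)|_{t=0}=(u_0,B_0),
\end{cases}
\end{equation}
on the torus $\T^2=[-\pi,\pi]^2$. The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$. We recall some earlier results, grouped by the dissipation that is present.

\smallskip
\noindent\textbf{1. Viscous and resistive.}
With both diffusions, smooth two-dimensional solutions are global for data of any size; see Duvaut and Lions \cite{DL} and Sermange and Temam \cite{ST}.

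\smallskip
\noindent\textbf{2. Inviscid and non-resistive.}
With neither, Bardos, Sulem and Sulem \cite{BSS} constructed global solutions in the whole space near a strong constant field.

\smallskip
\noindent\textbf{3. Partially dissipative.}
For viscosity alone we refer to Lin, Xu and Zhang \cite{LXZ} and, on periodic boxes, to Pan, Zhou and Zhu \cite{PZZ}. For \eqref{mhd}, Zhou and Zhu \cite{ZZ} proved global existence for symmetric data near a vertical field, using two coupled energies, one of them weighted in time. Wei and Zhang \cite{WZ} treated small data with no background field. Chen, Zhang and Zhou \cite{CZZ}, Zhai \cite{Zhai}, and Xie, Jiu and Liu \cite{XJL} treated background fields satisfying a Diophantine condition, which excludes vertical ones. These three papers assume that a high norm stays small, derive an algebraic decay rate for an intermediate norm, and integrate that rate to recover the assumption. Recently Jiu, Xie and Yan \cite{JXY} obtained global solutions for symmetric data near a vertical field in all dimensions $n\ge2$. We know this last paper only from its abstract, so the comparison of methods below does not extend to it.

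\smallskip
Our purpose is to give a short proof of the theorem of Zhou and Zhu. As in \cite{ZZ}, the data satisfy
\begin{equation}\label{sym}
u_{0,1},\ B_{0,2}\ \text{ are even in }x_2,\qquad
u_{0,2},\ B_{0,1}\ \text{ are odd in }x_2,
\end{equation}
and
\begin{equation}\label{mean}
\int_{\T^2}u_0\,dx=0,\qquad \int_{\T^2}B_{0,2}\,dx=\alpha\neq0 .
\end{equation}
The average of $B_0$ is then $\beta e_2$, where $\beta=\alpha/(2\pi)^2$ and $e_2=(0,1)^\top$.

\begin{theorem}\label{thm}
For every $\alpha\ne0$ there is $\epsilon>0$ with the following property. Let $m\ge5$ be an integer, and let $u_0,B_0\in H^m(\T^2)$ be divergence free and satisfy \eqref{sym}--\eqref{mean}. If
\begin{equation}\label{small}
\|u_0\|_{H^5}+\|\nabla B_0\|_{H^4}\le\epsilon,
\end{equation}
then \eqref{mhd} has a unique global classical solution $(u,B)\in C([0,\infty);H^m)$, and
\[
\sup_{t\ge0}\|(u,B-\beta e_2)(t)\|_{H^m}\le C_{\alpha,m}\|(u_0,B_0-\beta e_2)\|_{H^m}.
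\]
\end{theorem}

Theorem 1.1 of \cite{ZZ} follows by taking $m=2s+1$ with $s\ge2$, since its hypothesis $\|u_0\|_{H^{2s+1}}+\|\nabla B_0\|_{H^{2s}}\le\epsilon$ implies \eqref{small}.

Write $B=\beta e_2+b$ and $z=(u,b)$. Then \eqref{mhd} becomes
\begin{equation}\label{sys}
\begin{cases}
b_t-\Delta b=\beta\partial_2u+g,& g=b\cdot\nabla u-u\cdot\nabla b,\\
u_t+\nabla p=\beta\partial_2b+f,& f=b\cdot\nabla b-u\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0 .
\end{cases}
\end{equation}

\begin{remark}\label{persist}
Since $f$ and $g$ are divergences, $u$ and $b$ keep mean zero. The symmetry persists as well. With $S=\operatorname{diag}(1,-1)$, the map
\[
(u,B,p)(t,x)\mapsto(Su,-SB,p)(t,Sx)
\]
sends solutions of \eqref{mhd} to solutions and fixes data satisfying \eqref{sym}. By uniqueness it fixes the solution. In particular $u_2$ stays odd in $x_2$.
\end{remark}

We now explain the idea. Up to an error of size $\|\nabla z\|_{L^\infty}$, a corrected $L^2$ energy of $z$ is damped at the rate $\|z\|_{H^{-1}}^2/\|z\|_{L^2}^2$. The $H^5$ norm grows at a rate of at most $C\|\nabla z\|_{L^\infty}$. By interpolation, the ratio of the growth rate to the damping rate is at most a constant times
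\begin{equation}\label{ratio}
\|z\|_{L^2}^{1/5}\|z\|_{H^5}^{4/5}.
\end{equation}
So when this product is small, its first factor decreases faster than its second can increase, and the product stays small. We therefore take a version $Q$ of \eqref{ratio} as the Lyapunov functional. It satisfies
\[
Q'+(2c_0-C_0Q)\|\nabla z\|_{L^\infty}\le0,
\]
which bounds $\int_0^\infty\|\nabla z\|_{L^\infty}\,dt$ directly.

In comparison with \cite{ZZ,CZZ,Zhai,XJL}, the damping of $u$ is needed only at the $L^2$ level, where H\"older's inequality handles all nonlinear terms at once. The only estimate of higher derivatives is the usual one from the local theory, which also holds for ideal MHD. No rate of decay enters the proof.

Several ingredients are borrowed. The use of the symmetry through a Poincar\'e inequality in $x_2$ is due to Zhou and Zhu \cite{ZZ}. Cross terms that reveal hidden damping go back to Shizuta and Kawashima \cite{SK} and are used in \cite{ZZ,CZZ,Zhai,XJL}; Lemma \ref{low} is an $L^2$ version of the estimate in \cite{XJL}. Interpolating between a dissipation and a high norm is also standard; see \cite{CZZ,Zhai} and Park's work on porous media \cite{Park}. Differentiating a fractional power of an energy to bound a time integral is the device of \L ojasiewicz \cite{Loj}. Our contribution is to combine the low and high norms into the single monotone quantity $Q$.

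\section{Preliminary}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\T^2)$, and let $\Lambda=(-\Delta)^{1/2}$. For $v$ of mean zero and $r\in\mathbb R$, put $\|v\|_r=\|\Lambda^rv\|$. This norm is equivalent to the $H^r$ norm, is nondecreasing in $r$, and equals $\|\nabla^rv\|$ for integers $r\ge0$. For pairs, $\|z\|_r^2=\|u\|_r^2+\|b\|_r^2$. Unless indicated otherwise, constants depend only on $\beta$.

The symmetry is used only through the first proposition.

\begin{proposition}\label{poincare}
If $u\in H^1(\T^2)$ is divergence free with mean zero and $u_2$ is odd in $x_2$, then $\|u\|_{-1}\le\|\partial_2u\|_{-1}$.
\end{proposition}

\begin{proof}
Let $\bar u(x_1)$ be the average of $u$ in $x_2$. Oddness gives $\bar u_2=0$. Incompressibility gives $\partial_1\bar u_1=0$, so $\bar u_1=0$ by the mean condition. Hence $\hat u(k)=0$ unless $|k_2|\ge1$, and Plancherel's identity gives the claim.
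\end{proof}

\begin{proposition}\label{interp}
For every $z\in H^5(\T^2)$ of mean zero,
\begin{equation}\label{key}
\|\nabla z\|_{L^\infty}\|z\|^2\lesssim\|z\|^{1/5}\|z\|_5^{4/5}\,\|z\|_{-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $z\neq0$. Split the Fourier series at $|k|=R=(\|z\|_5/\|z\|)^{1/5}\ge1$. The Cauchy--Schwarz inequality gives
\[
\|\nabla z\|_{L^\infty}\lesssim\sum_k|k||\hat z(k)|\lesssim R^2\|z\|+R^{-3}\|z\|_5=2\|z\|^{3/5}\|z\|_5^{2/5}.
\]
H\"older's inequality gives $\|z\|\le\|z\|_{-1}^{5/6}\|z\|_5^{1/6}$, that is, $\|z\|^{12/5}\le\|z\|_{-1}^2\|z\|_5^{2/5}$. Multiply these two estimates and divide by $\|z\|^{2/5}$.
\end{proof}

We use the classical local theory, obtained by the energy method as in \cite[Chapter 3]{MB} and also taken as the starting point in \cite{ZZ,Zhai}. For divergence free data in $H^m(\T^2)$, $m\ge5$, system \eqref{mhd} has a unique maximal solution
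\[
(u,B)\in C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-2}),
\]
and $T^*=\infty$ if the $H^m$ norm is bounded on $[0,T^*)$. This solution is classical by Sobolev embedding. From now on we fix the solution with data satisfying \eqref{sym}--\eqref{mean}, and write
\[
z_0=z(0),\qquad L(t)=\|\nabla z(t)\|_{L^\infty}.
\]
We recall the standard energy estimates.

\begin{proposition}\label{standard}
For $0\le t<T^*$ and integers $1\le r\le m$,
\begin{gather}
\frac{d}{dt}\|z\|^2=-2\|b\|_1^2,\label{energy}\\
\|z(t)\|_r\le\|z_0\|_r\exp\Big(K_r\int_0^tL\,d\tau\Big),\label{high}
\end{gather}
where $K_r>0$ depends only on $r$.
\end{proposition}

\begin{proof}
For $0\le r\le m$, apply $\nabla^r$ to \eqref{mhd} and pair with $\nabla^rz$. The pressure drops out and the diffusion contributes $-\|b\|_{r+1}^2$. The terms in which no derivative falls on the coefficients of $u\cdot\nabla$ and $B\cdot\nabla$ cancel, because these two operators are skew-symmetric. For $r=0$ this is \eqref{energy}.

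For $r\ge1$, each remaining term pairs an entry of $\nabla^rz$ with a product $\partial^\mu v\,\partial^\nu w$, where $v,w$ are entries of $\nabla z$ and $|\mu|+|\nu|=r-1$. Moser's inequality \cite[Chapter 13, Section 3]{Taylor},
\[
\|\partial^\mu v\,\partial^\nu w\|\le C_r\big(\|v\|_{L^\infty}\|w\|_{H^{r-1}}+\|w\|_{L^\infty}\|v\|_{H^{r-1}}\big),
\]
gives $\frac{d}{dt}\|z\|_r^2\le2K_rL\|z\|_r^2$, and Gronwall's lemma gives \eqref{high}. (At top order the computation is justified, in time-integrated form, by mollification and Friedrichs' commutator lemma.)
\end{proof}

We can now define the functional. The operator $\cR=\partial_2\Lambda^{-2}$ is skew-symmetric on functions of mean zero, satisfies $\|\cR v\|\le\|v\|$, and preserves divergence free fields. Set
\begin{equation}\label{def}
\begin{gathered}
F=(1+\beta^2)\|z\|^2-\beta\langle b,\cR u\rangle,\qquad
M(t)=\|z_0\|_5\exp\Big(K_5\int_0^tL\,d\tau\Big),\\
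Q=F^{1/10}M^{4/5}.
\end{gathered}
\end{equation}
Since $|\beta\langle b,\cR u\rangle|\le\frac14(1+\beta^2)\|z\|^2$, we have $F\simeq\|z\|^2$. By \eqref{high}, $\|z\|_5\le M$. Both $F$ and $M$ are $C^1$ in time, and $M'=K_5LM$.

\section{Energy estimate and the proof of the main result}

\subsection{\textit{A priori} estimate}
Neither of the two lemmas below needs a smallness assumption.

\begin{lemma}\label{low}
On $[0,T^*)$,
\begin{equation}\label{F}
F'+\frac{\beta^2}{2}\|z\|_{-1}^2\le CLF .
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}\langle b,\cR u\rangle=\langle b_t,\cR u\rangle-\langle u_t,\cR b\rangle$. Insert \eqref{sys}. The pressure drops out because $\cR b$ is divergence free, and we obtain
\[
\beta\frac{d}{dt}\langle b,\cR u\rangle
=\beta^2\|\partial_2u\|_{-1}^2-\beta^2\|\partial_2b\|_{-1}^2-\beta\langle b,\partial_2u\rangle
+\beta\langle g,\cR u\rangle-\beta\langle f,\cR b\rangle .
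\]
The linear terms satisfy
\[
\|\partial_2b\|_{-1}\le\|b\|_1,\qquad
|\beta\langle b,\partial_2u\rangle|\le\frac12\|b\|_1^2+\frac{\beta^2}{2}\|\partial_2u\|_{-1}^2 .
\]
The two nonlinear terms are bounded by $CL\|z\|^2\lesssim LF$, since $\|f\|+\|g\|\lesssim L\|z\|$. Together with \eqref{energy}, this gives
\[
F'+\Big(\beta^2+\frac32\Big)\|b\|_1^2+\frac{\beta^2}{2}\|\partial_2u\|_{-1}^2\le CLF .
\]
Finally, $\|b\|_{-1}\le\|b\|_1$, and $\|u\|_{-1}\le\|\partial_2u\|_{-1}$ by Remark \ref{persist} and Proposition \ref{poincare}.
\end{proof}

\begin{lemma}\label{main}
There are $c_0,C_0>0$, depending only on $\beta$, such that
\begin{equation}\label{Q}
Q'+(2c_0-C_0Q)L\le0
\end{equation}
at every time at which $z\neq0$.
\end{lemma}

\begin{proof}
Since $F\simeq\|z\|^2$ and $\|z\|_5\le M$, inequality \eqref{key} gives
\begin{equation}\label{key2}
LF\le C_1Q\|z\|_{-1}^2 .
\end{equation}
Take the logarithmic derivative of $Q$ and use \eqref{F}, then \eqref{key2}:
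\[
\frac{Q'}{Q}=\frac1{10}\frac{F'}{F}+\frac45K_5L
\le-\frac{\beta^2}{20}\frac{\|z\|_{-1}^2}{F}+C_0L
\le-\frac{\beta^2}{20C_1}\frac{L}{Q}+C_0L .
\]
This is \eqref{Q} with $c_0=\beta^2/(40C_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
Since $b(0)$ has mean zero, \eqref{small} gives
\begin{equation}\label{Q0}
Q(0)\lesssim\|z_0\|^{1/5}\|z_0\|_5^{4/5}\le\|z_0\|_5\lesssim\epsilon .
\end{equation}
Choose $\epsilon$, depending only on $\beta$, so that $Q(0)<c_0/C_0$.

By \eqref{energy}, the times at which $z\ne0$ form an initial subinterval of $[0,T^*)$, possibly empty, outside which $L=0$. On this subinterval, \eqref{Q} gives $Q'\le-c_0L\le0$ as long as $Q\le c_0/C_0$. Hence $Q$ never reaches $c_0/C_0$, and integration yields
\[
\int_0^{T^*}L\,dt\le\frac{Q(0)}{c_0}<\frac1{C_0}.
\]
Now \eqref{high} with $r=m$ gives $\|z(t)\|_m\le e^{K_m/C_0}\|z_0\|_m$ on $[0,T^*)$. Therefore $T^*=\infty$, and the stated bound holds. \qed

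\begin{remark}
By \eqref{Q0}, the proof only needs $\|z_0\|_{L^2}\|z_0\|_{H^5}^4$ to be small. The $H^5$ norm may thus be large, provided that the $L^2$ norm is correspondingly small.
\end{remark}

\begin{remark}
Decay was not used, but it follows afterwards. After decreasing $\epsilon$, the estimates \eqref{F}, \eqref{key2} and $Q\le Q(0)$ give $F'\le-\frac{\beta^2}{4}\|z\|_{-1}^2$. Let $A=\sup_t\|z\|_m$. Since $\|z\|^{1+1/m}\le A^{1/m}\|z\|_{-1}$, we get $F'\le-cA^{-2/m}F^{1+1/m}$, and so $F\le CA^2(1+t)^{-m}$, with constants now depending also on $m$. Interpolation gives
\[
\|z(t)\|_{H^r}\le C_{\alpha,m}\|z_0\|_{H^m}(1+t)^{-(m-r)/2},\qquad 0\le r\le m .
\]
For $m=2s+1$ and $r=2s-1$ this is the rate $(1+t)^{-1}$ built into the weighted energy of \cite{ZZ}.
\end{remark}

\end{document}
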